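\documentclass[12pt,reqno]{amsart}
\usepackage{times,geometry,amsmath,amsthm,amssymb}
\usepackage[most]{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\syn}{\operatorname{syn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The quantum value of the $2^m$-hat game for large $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $n$-player hat game $H_n$ as a non-local game. For all sufficiently large even $n$, we prove that its quantum commuting value is at most $1-1/n$, with equality exactly when $n$ is a power of two. Hence, for all large $m$,
\[
\omega_{\rm loc}(H_{2^m})=\omega_{\rm q}(H_{2^m})=\omega_{\rm qc}(H_{2^m})=1-2^{-m}.
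\]
The proof uses sequential measurements by small groups of players to carry van Wee's parity argument for covering codes over to commuting operators. We also show that $\omega_{\rm ns}(H_{2^m})>1-2^{-m}$ for every $m\ge2$, so the result cannot follow from the no-signalling conditions.
\end{abstract}

\maketitle

\section{Introduction}

Non-local games measure how much entanglement helps separated players to coordinate. Exact quantum values are hard to obtain, particularly when there are many players and the no-signalling bound is not tight. In this paper we find such values for an infinite family of hat games.

In Ebert's game $H_n$ \cite{Eb98}, each of $n$ players receives a hat with a uniformly random color in $\{0,1\}$ and sees all the other hats. Without communicating, each player guesses her own color or passes. The team wins when somebody guesses and nobody guesses wrongly. Lenstra and Seroussi \cite{LS02} showed that
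\[
\omega_{\rm loc}(H_n)=1-K(n)/2^n,
\]
where $K(n)$ is the least size of a binary code of length $n$ and covering radius one. The number $K(n)$ is known exactly for two infinite families. For $n=2^m-1$, Hamming codes meet the sphere-covering bound $2^n/(n+1)$. For $n=2^m$, the optimal codes meet van Wee's bound \cite{vW88},
\begin{equation}\label{eq:vw}
K(n)\ge 2^n/n\qquad(n\text{ even}).
\end{equation}

A quantum advantage in $H_2$ follows from the work of Schmidt, Storgaard, Walter and Zhao on Feige's game \cite{SSWZ25}. Baziotis, Park and Youn \cite{BPY26} then obtained the exact value
\[
\omega_{\rm q}(H_2)=\omega_{\rm qc}(H_2)=\frac{15+\sqrt{33}}{36}.
\]
For general $n$ they proved $\omega_{\rm ns}(H_n)\le n/(n+1)$, which settles the family $n=2^m-1$. They asked whether an advantage occurs for more than two players, singling out $H_4$. To our knowledge, the quantum value has not been determined for any other $n$.

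The second family is more delicate, since the result of \cite{BPY26} shows that entangled players violate \eqref{eq:vw} when $n=2$. We prove that this happens for only finitely many $n$.

\begin{tcolorbox}[colback=white,colframe=black,boxrule=0.8pt]
\begin{maintheorem}
There is an absolute constant $n_0$ such that, for every even $n\ge n_0$,
\[
\omega_{\rm qc}(H_n)\le 1-\frac1n,
\]
with equality if and only if $n$ is a power of two. For $n=2^m\ge n_0$,
\[
\omega_{\rm loc}(H_n)=\omega_{\rm q}(H_n)=\omega_{\rm qc}(H_n)=1-\frac1n<\omega_{\rm ns}(H_n).
\]
\end{maintheorem}
\end{tcolorbox}

The constant $n_0$ is effective but very large, and we have not optimized it. In particular, we do not determine $\omega_{\rm q}(H_4)$.

Section~\ref{sec:games} fixes notation, and Section~\ref{sec:lower} recalls the classical strategies that attain $1-1/n$. Section~\ref{sec:upper} contains the upper bound. In a good strategy, a losing configuration is usually one at which almost everybody guesses wrongly, so several disjoint groups of players can each recognize it. A group that tests many configurations in succession produces a classical random set, to which van Wee's parity argument applies. The main difficulty is to obtain an exact bound, with no error term. We do this by charging each error to an event that makes the parity inequality strict.

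The use of a third party and sequential measurements to restrain entangled provers is due to Kempe, Kobayashi, Matsumoto, Toner and Vidick \cite{KKMTV11}; see also Toner \cite{To09}. We need a linear error estimate, which we derive from the argument for Gao's quantum union bound \cite{Gao15} given by O'Donnell and Venkateswaran \cite{OV21}.

In Section~\ref{sec:ns} we show that no-signalling strategies beat $1-1/n$ for every $n=2^m\ge4$. Thus the method used in \cite{BPY26} for $n=2^m-1$ cannot prove the Main Theorem, nor can it rule out a quantum advantage in $H_4$. Two auxiliary lemmas are proved in the appendices.

\section{The $n$-hat game and its strategies}\label{sec:games}

Let $Q=\F_2^n$ be the cube of hat configurations. We write $x^i$ for $x$ with its $i$-th coordinate flipped, $x^{ij}=(x^i)^j$, and $N[x]=\{x,x^1,\dots,x^n\}$. At configuration $x$, the input of player $i$ is identified with the edge $\{x,x^i\}$, which has \emph{direction} $i$. An \emph{input tuple} is a tuple $e=(e_1,\dots,e_n)$ of edges, where $e_i$ has direction $i$. It is a \emph{star} if its edges have a common vertex.

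The verifier asks only stars. As in \cite{BPY26}, however, a \emph{no-signalling} strategy assigns a distribution of answers to every input tuple, and the marginal of each set of players must depend only on their own inputs.

A \emph{quantum commuting} strategy consists of a unit vector $\psi$ in a Hilbert space and a projection-valued measure for each edge, with outcomes $0$, $1$ and pass. Projections belonging to different players commute. \emph{Quantum} strategies are the finite-dimensional tensor product ones, and \emph{local} strategies are mixtures of deterministic ones. The optimal winning probabilities satisfy
\[
\omega_{\rm loc}\le\omega_{\rm q}\le\omega_{\rm qc}\le\omega_{\rm ns}.
\]
The supremum defining $\omega_{\rm qc}$ is attained, by the GNS construction and the compactness of the state space of the universal $C^*$-algebra of the measurements.

Given a quantum commuting strategy, let $W_i(x)$ be the projection for the answer $1-x_i$ on the edge $\{x,x^i\}$. This one projection describes both the event that player $i$ is wrong at $x$ and the event that she is correct at $x^i$. A player \emph{plays at $x$} if she performs the measurement of her edge containing $x$. Arbitrary measurements performed by disjoint sets of players have a joint distribution, and we write $\PP$ for its probabilities.

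\section{A lower bound for $\omega_{\rm q}(H_{2^m})$}\label{sec:lower}

This section recalls known constructions; see \cite{LS02,BER24}. A set $C\subseteq Q$ is a \emph{covering code} if it meets every $N[x]$. In the \emph{strategy of} a set $C$, a player whose edge has exactly one endpoint in $C$ guesses that the configuration is the other endpoint. Otherwise she passes. This strategy wins exactly at the vertices outside $C$ that have a neighbor in $C$.

Let $n=2^m$. A \emph{labelling} is a bijection $h:\{1,\dots,n\}\to\F_2^m$, and $\syn_h(x)=\sum_i x_ih(i)$ is the \emph{syndrome} of $x$. We use two types of deterministic strategy.
\begin{itemize}
\item[(I)] Choose labellings $h,h'$ and $s,s'\in\F_2^m$. Play the strategy of
\[
C=\{x\text{ of even weight}:\syn_h(x)=s\}\cup\{x\text{ of odd weight}:\syn_{h'}(x)=s'\}.
\]
\item[(II)] Choose a player $j$, labellings $h_0,h_1$ with $h_0(j)=h_1(j)=0$, and $s_0,s_1\in\F_2^m$. Player $j$ always passes, and the others play the strategy of
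\[
C=\bigcup_{b\in\{0,1\}}\{x:x_j=b,\ \syn_{h_b}(x)=s_b\}.
\]
\end{itemize}

\begin{proposition}\label{prop:lower}
Every strategy of type {\rm(I)} or {\rm(II)} wins with probability $1-1/n$.
\end{proposition}

\begin{proof}
In type (I), each odd vertex has exactly one neighbor in the even part of $C$, and each even vertex has exactly one in the odd part. So both parts have size $2^{n-1}/n$. In type (II), each half of the cube contains a coset of a Hamming code of length $n-1$, again of size $2^{n-1}/n$. In both cases the team wins exactly outside $C$.
\end{proof}

\section{An upper bound for $\omega_{\rm qc}(H_n)$}\label{sec:upper}

Throughout this section, $n$ is even and sufficiently large, and a quantum commuting strategy is fixed. All constants implicit in $O(\cdot)$ are absolute.

\subsection{Symmetry and the threshold}

Let $\Gamma=\F_2^n\rtimes S_n$ be the automorphism group of the cube, and let $\bar\kappa$ be the permutation of directions induced by $\kappa\in\Gamma$. Replace $\psi$ and $W_i(x)$ by
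\[
|\Gamma|^{-1/2}\bigoplus_{\kappa\in\Gamma}\psi
\qquad\text{and}\qquad
\bigoplus_{\kappa\in\Gamma}W_{\bar\kappa(i)}(\kappa x).
\]
This preserves the winning probability. It also makes the expectation of every word in the projections invariant under $\Gamma$. In particular, the pattern of correct guesses, wrong guesses and passes has the same law at every configuration, and this law is exchangeable among the players.

Suppose that everybody plays at a vertex $y$, and let $k$ be the number of wrong guesses. Set
\[
\ell=\PP(\text{the team loses}),\qquad
\alpha=\PP(\text{everybody passes}),\qquad
\nu=\PP(1\le k\le n-3).
\]
Our goal is $\ell\ge1/n$.

A \emph{group} is a set of $g=\lfloor\sqrt n\rfloor$ players. Given an integer threshold $\theta\ge1$, let $L_A(y)$ be the projection for the event that at least $\theta$ members of the group $A$ are wrong at $y$. We use the same symbol for the corresponding $0$--$1$ outcome. For disjoint groups $A,B,G$ and a player $i\notin A$, define
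\begin{align*}
\mu&=\PP(L_A(y)=1),&
\delta&=\PP(L_A(y),L_B(y),L_G(y)\text{ are not all equal}),\\
\gamma&=\PP(k\ge1,\ L_A(y)=0),&
\eta&=\PP(i\text{ is wrong at }y,\ L_A(y)=0).
\end{align*}
By symmetry, these numbers do not depend on $y,A,B,G,i$. Since $\ell=\alpha+\PP(k\ge1)$, we have
\begin{equation}\label{eq:mu}
\mu=\ell-\alpha-\gamma.
\end{equation}
Our measure of error is $\eps=\eta+\delta\log n$.

\begin{lemma}\label{lem:threshold}
The threshold can be chosen so that $\eps=O(n^{-1/42}\gamma+n^{-9}\nu)$.
\end{lemma}

The proof is a pigeonhole argument, given in Appendix~\ref{app:threshold}. We fix such a threshold from now on.

\subsection{Sequential measurements}

Fix a linear order on $Q$. For a group $A$, a set $T=\{y_1<\dots<y_d\}$ and $r\in\{0,1\}^T$, put
\[
K_A(r)=L_A^{r(y_d)}(y_d)\cdots L_A^{r(y_1)}(y_1),
\qquad\text{where } L^1=L,\quad L^0=1-L.
\]
Then $\sum_rK_A(r)^*K_A(r)=\sum_rK_A(r)K_A(r)^*=1$. Hence the operators $K_A(r)^*K_A(r)$ form a measurement that involves only the players in $A$. We call its outcome the \emph{record of $A$ on $T$}. The bounds in this subsection hold for every order.

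\begin{lemma}\label{lem:agree}
Let $A,B$ be disjoint groups and let $T'\subseteq T\subseteq Q$. With probability at least $1-4\delta|T|$, the record of $A$ on $T$ and the record of $B$ on $T'$ agree on $T'$.
\end{lemma}

\begin{proof}
Choose a group $G$ disjoint from $A$ and $B$. Define projections
\[
E_j=\begin{cases}
\sum_{b}L_A^b(y_j)L_B^b(y_j)L_G^b(y_j),&y_j\in T',\\
\sum_{b}L_A^b(y_j)L_G^b(y_j),&y_j\notin T',
\end{cases}
\]
where $b$ runs over $\{0,1\}$. Then $\|(1-E_j)\psi\|^2\le\delta$.

Put $\psi_0=\psi$, $\psi_j=E_j\psi_{j-1}$ and $X=1-\operatorname{Re}\langle\psi,\psi_d\rangle$. Since $\psi_{j-1}-\psi_j=(1-E_j)\psi_{j-1}$ is orthogonal to $\psi_j$,
\[
\sum_j\|\psi_{j-1}-\psi_j\|^2=1-\|\psi_d\|^2=2X-\|\psi-\psi_d\|^2\le2X.
\]
As in \cite{OV21}, the Cauchy--Schwarz inequality gives
\[
X=\sum_j\operatorname{Re}\langle(1-E_j)\psi,\psi_{j-1}-\psi_j\rangle\le\sqrt{2X\delta|T|}.
\]
Thus $X\le2\delta|T|$.

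Operators of different groups commute, so $E_d\cdots E_1=\sum_rK_G(r)K_A(r)K_B(r|_{T'})$. Therefore
\[
1-2\delta|T|\le\sum_r\bigl|\langle K_G(r)^*\psi,K_A(r)K_B(r|_{T'})\psi\rangle\bigr|
\le\Bigl(\sum_r\|K_A(r)K_B(r|_{T'})\psi\|^2\Bigr)^{1/2}.
\]
The last sum is the probability of agreement, and the claim follows.
\end{proof}

The group $G$ appears only in the proof. The lemma therefore remains valid when players outside $A\cup B$ perform any measurement at the same time.

Applying the lemma separately to many subsets of $T$ would multiply its error by the number of subsets. The next lemma loses only a logarithm.

\begin{lemma}\label{lem:union}
Let $A,B$ be disjoint groups, and let players outside $A\cup B$ perform a measurement with outcome $\xi$. Write $\EE_A^T$ for expectation when $A$ records on $T$. Suppose that $T=T_1\cup\dots\cup T_M$, that $\phi_t\ge0$ is a function of $\xi$ and $r|_{T_t}$, and that $\phi(\xi,r)\le\min\{3,\sum_t\phi_t\}$. Then
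\[
\EE_A^T\phi\le\sum_{t=1}^M\EE_A^{T_t}\phi_t+24\,\delta\,(2+\log_2M)\sum_{t=1}^M|T_t|.
\]
\end{lemma}

\begin{proof}
After adding empty sets and zero functions, place the indices $t$ at the leaves of a complete binary tree of even depth at most $2+\log_2M$. For a node $v$, let $T_v=\bigcup T_t$ and $\Phi_v=\min\{3,\sum\phi_t\}$, taken over the leaves below $v$. Let $a_v$ be the expectation of $\Phi_v$ when the record on $T_v$ is made by $A$ if $v$ has even depth, and by $B$ otherwise.

If $v',v''$ are the children of $v$, then $\Phi_v\le\Phi_{v'}+\Phi_{v''}$. These functions take values in $[0,3]$, so Lemma~\ref{lem:agree} gives
\[
a_v\le a_{v'}+a_{v''}+24\delta|T_v|.
\]
On each level of the tree, the sizes $|T_v|$ add up to at most $\sum_t|T_t|$. Summing over the levels proves the claim, since the root and the leaves all use $A$.
\end{proof}

Let $p_T$ be the law of the record on $T$ when the group and the order are chosen independently and uniformly at random. The family $(p_T)$ is covariant under $\Gamma$, and $p_{\{y\}}(1)=\mu$.

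For any two groups there is a third one disjoint from both. Two applications of Lemma~\ref{lem:agree} therefore give the following consistency property.
\begin{itemize}
\item[(C)] Let $T'\subseteq T$, and let a fixed group record on $T$ in a uniformly random order. The law of the record restricted to $T'$ is within total variation distance $8\delta|T|$ of $p_{T'}$. The same holds for the marginal of $p_T$ on $T'$.
\end{itemize}

\subsection{The parity inequality}

If a record $r$ is defined on $N[z]$, let $c(z)=\sum_{y\in N[z]}r(y)$ be the number of times it covers $z$. Set
\begin{gather*}
u=p_{N[z]}\bigl(c(z)=0\bigr),\qquad \tau=p_{N[z]}\bigl(c(z)\ge3\bigr),\\
\sigma=p_{N[x^i]\cup N[x^j]}\bigl(r(x)=0,\ c(x^i)=c(x^j)=2\bigr)\qquad(i\ne j).
\end{gather*}
By covariance, these numbers do not depend on $z,x,i,j$. The following is van Wee's argument, with uncovered vertices allowed and two surplus terms retained.

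\begin{proposition}\label{prop:parity}
We have
\[
n+2\sigma+(n-1)\tau\le n^2\mu+2nu+O(n^2\eps).
\]
\end{proposition}

\begin{proof}
Fix $x$ and let $T=\bigcup_{z\in N[x]}N[z]$. For $y\ne x$, the set $N[y]\cap N[x]$ has zero or two elements. Hence $\sum_{z\in N[x]}c(z)$ is even whenever $r(x)=0$. Since $|N[x]|=n+1$ is odd, the number of $z\in N[x]$ with $c(z)$ even is then odd. Consequently, every $r\in\{0,1\}^T$ satisfies
\[
(1-r(x))\bigl(1+2\cdot\one[c(x^1)=c(x^2)=2]\bigr)
\le\sum_{z\in N[x]}(1-r(x))\,\one[c(z)\text{ is even}].
\]
The term indexed by $z$ depends only on $r|_{N[z]}$. Apply Lemma~\ref{lem:union}, average over the group and the order, and use (C) on the left-hand side. This gives
\[
1-\mu+2\sigma\le\sum_{z\in N[x]}p_{N[z]}\bigl(r(x)=0,\ c(z)\text{ is even}\bigr)+O(n^2\eps).
\]
Translation by $x+z$ exchanges $x$ and $z$. So the sum equals the expectation of $(n+1-c(x))\one[c(x)\text{ is even}]$ under $p_{N[x]}$. Writing $w=p_{N[x]}(c(x)\ge2)$, we obtain
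\begin{equation}\label{eq:par1}
1-\mu+2\sigma\le(n+1)u+(n-1)w+O(n^2\eps).
\end{equation}

Next apply Lemma~\ref{lem:union} to $\min\{c(x),3\}\le\sum_{y\in N[x]}r(y)$, with the singletons as the sets $T_t$. After averaging, we get
\begin{equation}\label{eq:par2}
1-u+w+\tau\le(n+1)\mu+O(n\eps).
\end{equation}
Adding $n-1$ times \eqref{eq:par2} to \eqref{eq:par1} proves the proposition.
\end{proof}

\subsection{Records and correct guesses}

To use Proposition~\ref{prop:parity}, we must show that records rarely leave a vertex uncovered. We first check that they rarely miss the vertex responsible for a correct guess.

\begin{lemma}\label{lem:miss}
Let $A,B$ be disjoint groups, and let $I$ be a set of players disjoint from both. Suppose that the players in $I$ play at $z$ and that $A$ records on a set $T$ with $\{z^i:i\in I\}\subseteq T\subseteq N[z]$. The probability that some $i\in I$ is correct while $r(z^i)=0$ is $O(n\eps)$.
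\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:union} with the singletons of $T$. For $i\in I$, the function attached to $\{z^i\}$ is the indicator that $i$ is correct at $z$ and $r(z^i)=0$. Its expectation is $\eta$, because being correct at $z$ means being wrong at $z^i$. The remaining functions are zero.
\end{proof}

A win at $z$ depends on all the players, including those who make the record. Their answers need not commute with the record. The next lemma gets around this by using three records at once. Put
\[
\beta=\alpha+\gamma+n\eps+n^{-1/2}\tau.
\]

\begin{lemma}\label{lem:cover}
Let $A$ be a group and $i\notin A$. Suppose that player $i$ plays at $z$ and that $A$ records, in any fixed order, on a set $T\supseteq T_0:=N[z]\setminus\{z^i\}$ with $|T|\le3(n+1)$. The probability that $i$ is not correct and the record vanishes on $T_0$ is $O(\beta)$.
\end{lemma}

\begin{proof}
Choose disjoint groups $G_1,G_2,G_3$ that avoid $A\cup\{i\}$. Let $K_a=K_{G_a}(0)$ be the operator for the all-zero record of $G_a$ on $T_0$. These are commuting contractions. Put $K=K_1K_2K_3$ and $Y=1-W_i(z^i)$. By Lemma~\ref{lem:agree}, the probability in question is at most $\|KY\psi\|^2+O(n\delta)$.

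Let $G_0$ be the set of all players outside $G_1\cup G_2\cup G_3\cup\{i\}$, so that $A\subseteq G_0$. For $a=1,2,3$, let $S_a$ be the projection for the event that some member of $G_a$ is correct at $z$. Let $S_0$ be the projection for the event that some member of $G_0$ is correct at $z$ or that $L_A(z)=1$. The projections $Y,S_0,\dots,S_3$ commute, and
\begin{align*}
1={}&\prod_{a=0}^3(1-S_a)+S_0\\
&+(1-S_0)\bigl[S_1(1-S_2)+S_2(1-S_3)+S_3(1-S_1)+S_1S_2S_3\bigr].
\end{align*}
Insert this identity between $KY$ and $\psi$. The operator $K_a$ commutes with $Y$ and with every $S_b$ for $b\ne a$. Hence
\begin{align}
\|KY\psi\|\le{}&\Bigl\|Y\prod_{a=0}^3(1-S_a)\psi\Bigr\|+\|Y(1-S_0)S_1S_2S_3\psi\|\notag\\
&+\|K_1S_0\psi\|+\|K_3S_1\psi\|+\|K_1S_2\psi\|+\|K_2S_3\psi\|.\label{eq:six}
\end{align}
We estimate the squares of these six norms.

The first is the probability that nobody is correct at $z$ and $L_A(z)=0$. In that event either everybody passes or $k\ge1$. So the probability is at most $\alpha+\gamma$.

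Each of the last three is the probability that one group has an all-zero record while a member of another group is correct. Lemma~\ref{lem:miss} bounds it by $O(n\eps)$. The same bound holds for $\|K_1S_0\psi\|^2$. Indeed, Lemma~\ref{lem:miss}, with the groups $G_1,G_2$ and $I=G_0$, handles a correct guess in $G_0$. Lemma~\ref{lem:agree} handles the case in which $L_A(z)=1$ although the record of $G_1$ vanishes at $z$.

It remains to estimate $t=\|Y(1-S_0)S_1S_2S_3\psi\|^2$, which does not depend on the order. Choose disjoint groups $B,B'$ that avoid $G_1\cup G_2\cup G_3$, and let $I$ be the complement of $B\cup B'$. Let $J$ be the number of players in $I$ who are correct at $z$. In the event measured by $t$, we have $J\ge3$, and all these players lie in $G_1\cup G_2\cup G_3$. By exchangeability,
\[
t\le\frac{3g}{|I|}\,\PP(J\ge3)\le6n^{-1/2}\,\PP(J\ge3).
\]
Now let $B$ record on $N[z]$ in a random order. By Lemma~\ref{lem:miss}, the event $J\ge3$ implies $c(z)\ge3$, except with probability $O(n\eps)$. Property (C) then gives $\PP(J\ge3)\le\tau+O(n\eps)$.

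Thus every term in \eqref{eq:six} has square $O(\beta)$.
\end{proof}

We can now bound $u$, as well as the quantity $\nu$ that appears in Lemma~\ref{lem:threshold}.

\begin{proposition}\label{prop:unu}
We have $u=O(\beta)$ and $\nu=O\bigl(n^3(\sigma+\tau+\beta)\bigr)$.
\end{proposition}

\begin{proof}
Let a group $A$ record on $N[z]$ while a player $i\notin A$ plays at $z$. The probability that the record vanishes and $i$ is correct is $O(n\eps)$, by Lemma~\ref{lem:miss}. The probability that it vanishes and $i$ is not correct is $O(\beta)$, by Lemma~\ref{lem:cover}. Averaging over $A$ and the order gives $u=O(\beta)$.

For the second bound, fix $y$ and disjoint groups $A,B$ that avoid players $1,2,3$. Let $F$ be the event that $L_B(y)=1$ and none of the players $1,2,3$ is wrong at $y$. Given $k\le n-3$, exchangeability shows that none of these three players is wrong with probability at least $n^{-3}$. Hence
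\begin{equation}\label{eq:nuF}
\nu\le n^3\bigl(\gamma+\PP(F)\bigr).
\end{equation}

Let $A$ record on $N[y^1]\cup N[y^2]\cup N[y^3]$ in a random order. By Lemma~\ref{lem:agree}, $r(y)=L_B(y)$ except with probability $O(n\delta)$. On $F$, player $i\in\{1,2,3\}$ is not correct at $y^i$, and we may apply Lemma~\ref{lem:cover} with $z=y^i$. It follows that, outside an event of probability $O(\beta)$, the event $F$ implies
\[
r(y)=1\qquad\text{and}\qquad c(y^1),\,c(y^2),\,c(y^3)\ge2.
\]
Suppose that all three numbers equal $2$. The vertices $y,y^{12},y^{13}$ lie in $N[y^1]$, so $r(y^{1j})=0$ for some $j\in\{2,3\}$. The vertex $y^{1j}$ then has the two doubly covered neighbors $y^1$ and $y^j$. This is an event of the kind measured by $\sigma$. Otherwise some $c(y^i)$ is at least $3$. By (C),
\[
\PP(F)\le2\sigma+3\tau+O(\beta).
\]
Together with \eqref{eq:nuF} and $\gamma\le\beta$, this proves the claim.
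\end{proof}

\subsection{Proof of the main theorem}

Set $\Delta=\sigma+\tau+\alpha+\gamma$. Substitute \eqref{eq:mu} and $u=O(\beta)$ into Proposition~\ref{prop:parity}. This gives
\[
n^2\ell-n\ge2\sigma+(n-1)\tau+n^2(\alpha+\gamma)
-O\bigl(n(\alpha+\gamma)+n^{1/2}\tau+n^2\eps\bigr).
\]
By Lemma~\ref{lem:threshold}, $n^2\eps=O(n^{2-1/42}\gamma+n^{-7}\nu)$. For large $n$, the errors involving $\alpha$, $\gamma$ and $\tau$ are absorbed by the positive terms, and we obtain
\begin{equation}\label{eq:almost}
n^2\ell-n\ge\Delta-O(n^{-7}\nu).
\end{equation}
Lemma~\ref{lem:threshold} also gives $\beta=O(n\Delta+n^{-8}\nu)$. Proposition~\ref{prop:unu} then yields $\nu=O(n^4\Delta+n^{-5}\nu)$, and so $\nu=O(n^4\Delta)$. Inserting this into \eqref{eq:almost}, we conclude that
\begin{equation}\label{eq:final}
n^2\ell-n\ge\tfrac12\Delta\ge0
\end{equation}
for all sufficiently large even $n$. Hence $\omega_{\rm qc}(H_n)\le1-1/n$.

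If $n$ is a power of two, Proposition~\ref{prop:lower} shows that $\omega_{\rm loc}$, $\omega_{\rm q}$ and $\omega_{\rm qc}$ all equal $1-1/n$.

Conversely, suppose that $\omega_{\rm qc}(H_n)=1-1/n$, and take an optimal strategy. Then \eqref{eq:final} forces $\Delta=0$. It follows in turn that $\nu=0$, $\eps=0$, $u=0$ and $\mu=1/n$. Since $\delta=0$, property (C) says that every $p_T$ is a marginal of $p_Q$. Under $p_Q$, the set $\{y:r(y)=1\}$ is therefore almost surely a covering code, and its expected size is $2^n/n$. By \eqref{eq:vw}, its size is almost surely exactly $2^n/n$. Thus $n$ divides $2^n$, so it is a power of two.

The strict inequality for $\omega_{\rm ns}$ is Theorem~\ref{thm:ns} below. \qed

\section{A lower bound for $\omega_{\rm ns}(H_{2^m})$}\label{sec:ns}

We construct a no-signalling strategy as an affine combination of local ones, with one negative coefficient. Its positivity rests on the following lemma, proved in Appendix~\ref{app:pass}.

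\begin{lemma}\label{lem:pass}
Let $n=2^m\ge4$, and let $e$ be an input tuple that is not a star. Then some strategy of type {\rm(I)} or {\rm(II)} makes every player pass on $e$. If $n=4$, a strategy of type {\rm(II)} with uniformly random parameters does so with probability at least $1/32$.
\end{lemma}

\begin{theorem}\label{thm:ns}
For every $n=2^m\ge4$, we have $\omega_{\rm ns}(H_n)>1-1/n$. Moreover, $\omega_{\rm ns}(H_4)\ge\frac34+\frac1{512}$.
\end{theorem}

\begin{proof}
Let $P_0$ be the strategy in which everybody always passes. Let $P_1$ be the uniform mixture of all strategies of types (I) and (II). For $n=4$, we instead take $P_1$ to be a type (II) strategy with uniformly random parameters.

To define $P_2$, fix a labelling with $h(1)=0$, choose $b\in\{0,1\}$ and $s\in\F_2^m$ uniformly, and play the strategy of
\[
C=\{x:x_1=b,\ \syn_h(x)=s\}.
\]
This set has size $2^{n-1}/n$ and minimum distance at least three. So $P_2$ wins with probability $n|C|/2^n=1/2$. The law of $C$ is translation invariant. Hence, on every star, $P_2$ makes everybody pass with probability
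\[
q=1-\frac{(n+1)|C|}{2^n}=\frac{n-1}{2n}.
\]

For $0<\lambda<1$, put
\[
P=(1-\lambda+\lambda q)P_1+\lambda P_2-\lambda qP_0.
\]
This is an affine combination of local correlations, so it is normalized and satisfies the no-signalling equations. Only the outcome in which everybody passes could have negative weight. On a star, the contributions of $P_2$ and $P_0$ to this outcome cancel. On each of the finitely many other input tuples, $P_1$ gives it positive probability, by Lemma~\ref{lem:pass}. Thus $P$ is a no-signalling strategy when $\lambda$ is small enough. Its winning probability is
\[
\Bigl(1-\lambda\frac{n+1}{2n}\Bigr)\Bigl(1-\frac1n\Bigr)+\frac\lambda2
=1-\frac1n+\frac{\lambda}{2n^2}.
\]
For $n=4$ we may take $\lambda=1/16$, because then
\[
\frac{1-\lambda+\lambda q}{32}=\frac{123}{4096}>\frac{96}{4096}=\lambda q.\qedhere
\]
\end{proof}

Together with \cite{BPY26}, our results determine the quantum value of $H_n$ for all but finitely many $n$ of the form $2^m-1$ or $2^m$. The cases $4\le 2^m<n_0$ remain open. By Theorem~\ref{thm:ns}, excluding a quantum advantage in any of them requires more than the no-signalling conditions.

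\appendix

\section{The choice of the threshold}\label{app:threshold}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let everybody play at a fixed vertex, and let $s_A$ be the number of wrong guesses in the group $A$. Put
\[
D=\lceil n^{1/3}\rceil,\qquad R=\lfloor n^{1/7}\rfloor,\qquad \rho=n^{-1/10},\qquad
f(t)=\PP(k\ge1,\ s_A<t).
\]
For large $n$ we have $RD\le g-2$. If $k\ge n-2$, then $s_A\ge g-2$. Hence $f(t)\le\nu$ for all $t\le RD$.

Let $A,B$ be disjoint groups. Given $k$, the set of wrong guessers is a uniformly random $k$-set. Hoeffding's inequality for sampling without replacement \cite{Ho63} gives
\[
\PP\bigl(|s_A-gk/n|\ge D/2\mid k\bigr)\le2e^{-D^2/(2g)}.
\]
Since $D^2/g\ge n^{1/6}$, it follows that $\PP(|s_A-s_B|\ge D\mid k)\le n^{-10}$ for large $n$. This conditional probability is zero when $k=0$ or $k\ge n-2$. Therefore $\PP(|s_A-s_B|\ge D)\le n^{-10}\nu$, and for $t\ge D$,
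\begin{equation}\label{eq:window}
\PP(s_A<t\le s_B)\le f(t)-f(t-D)+n^{-10}\nu.
\end{equation}

We claim that some $j\in\{1,\dots,R\}$ satisfies
\[
f(jD)-f((j-1)D)\le\rho f(jD)+n^{-10}\nu.
\]
If not, then $f(D)>n^{-10}\nu$ and $f(jD)\ge(1+\rho)f((j-1)D)$ for every $j$. Since $\rho R$ has order $n^{3/70}$, this gives
\[
\nu\ge f(RD)>(1+\rho)^{R-1}n^{-10}\nu\ge\nu
\]
for large $n$, a contradiction.

Take $\theta=jD$ for such a $j$. Then $\gamma=f(\theta)$ and $\theta/g=O(n^{-1/42})$. Three bits are not all equal exactly when one of their three cyclically ordered pairs is $(0,1)$. So \eqref{eq:window} gives
\[
\delta\le3\rho\gamma+6n^{-10}\nu.
\]
Finally, given $i\notin A$, choose a group $B$ that contains $i$ and is disjoint from $A$. By exchangeability within $B$,
\[
\eta\le\PP(i\text{ is wrong},\ s_B<\theta)+\delta
=\EE\Bigl[\frac{s_B}{g}\one[s_B<\theta]\Bigr]+\delta
\le\frac\theta g\,\gamma+\delta.
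\]
The last two estimates prove the lemma.
\end{proof}

\section{Optimal strategies that pass on a given input}\label{app:pass}

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
Since $e$ is not a star, there is a $j$ such that the edges $e_i$ with $i\ne j$ do not all lie in one of the halves $\{x_j=0\}$ and $\{x_j=1\}$. Indeed, otherwise the common values of the coordinates would define a vertex of every $e_i$. Let $S_b$ be the set of $i\ne j$ with $e_i\subseteq\{x_j=b\}$. Then $1\le|S_b|\le n-2$.

A type (II) strategy with this $j$ makes everybody pass provided that, for both values of $b$,
\begin{equation}\label{eq:avoid}
\syn_{h_b}(v)\ne s_b\quad\text{for all }v\in e_i,\ i\in S_b.
\end{equation}

\smallskip
\noindent\textbf{The case $n=4$.}
The two syndromes of $e_i$ form a coset of $\{0,h_b(i)\}$ in $\F_2^2$. One edge thus excludes two values of $s_b$, and two edges of different directions exclude three. The sets $S_0,S_1$ have sizes one and two, in some order. So random parameters choose this $j$ and satisfy \eqref{eq:avoid} with probability $\frac14\cdot\frac12\cdot\frac14=\frac1{32}$.

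\smallskip
\noindent\textbf{The case $n\ge8$.}
Each $e_i$ has one even and one odd endpoint. Suppose that the $n$ even endpoints miss some syndrome $s$ under some labelling $h$, and that the $n$ odd endpoints miss some $s'$ under some $h'$. Then the corresponding type (I) strategy makes everybody pass. We may therefore assume that there are endpoints $v_i\in e_i$, all of the same parity, whose syndromes are pairwise distinct under every labelling.

We first determine the structure of these endpoints. For $4\le w\le n/2$, the space $\F_2^m$ has a $w$-element subset with sum zero. To find one, choose $w-2$ elements with nonzero sum $t$, and add one of the $n/2$ pairs $\{a,a+t\}$ that avoids them. The sum of all elements of $\F_2^m$ is zero, so complements give such subsets for $n/2\le w\le n-4$ as well. They also exist for $w=0$ and $w=n$. A vector of any of these weights has syndrome zero under a suitable labelling. Hence the pairwise distances between the $v_i$ are all $2$ or $n-2$.

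Call a vertex and its complement equivalent; they have the same syndrome under every labelling. The vectors $v_1+v_i$, for $i\ge2$, are equivalent to the indicator vectors of $n-1$ distinct pairs. These pairs intersect pairwise, since two disjoint pairs would give distance $4$ or $n-4$. As $n-1>3$, they have a common element. Flipping this coordinate of $v_1$ gives a vertex $x$ such that each $v_i$ is equivalent to $x^{\pi(i)}$, for some permutation $\pi$.

Fix $b$ and write $S=S_b$. Under a labelling $h$, the two syndromes of $e_i$ are
\[
\syn_h(x)+h(\pi(i))\qquad\text{and}\qquad\syn_h(x)+h(\pi(i))+h(i).
\]
At least two indices lie outside $\pi(S)$. Choose one of them, $j'\ne j$, as follows. If $j\notin\pi(S)$, any choice will do. If $j\in\pi(S)$, choose $j'\ne\pi^{-1}(j)$. In either case, since $j\notin S$, the pair $\{j,j'\}$ is not of the form $\{i,\pi(i)\}$ with $i\in S$.

The pairs $\{i,\pi(i)\}$ with $\pi(i)\ne i$ form a graph of maximum degree at most two. On the $n-2$ indices other than $j,j'$, its complement has minimum degree at least $n-5\ge(n-2)/2$. By Dirac's theorem, this complement has a Hamilton cycle, and hence a perfect matching. Adding $\{j,j'\}$, we obtain a perfect matching of $\{1,\dots,n\}$ that contains no pair $\{i,\pi(i)\}$ with $i\in S$.

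Fix $t\ne0$ in $\F_2^m$. Choose a labelling $h_b$ that maps the pairs of this matching onto the cosets of $\{0,t\}$, with $h_b(j)=0$ and $h_b(j')=t$. For $i\in S$ we have $h_b(\pi(i))\ne t$, because $j'\notin\pi(S)$. We also have $h_b(\pi(i))+h_b(i)\ne t$, by the choice of the matching. Thus $s_b=\syn_{h_b}(x)+t$ satisfies \eqref{eq:avoid}. Doing this for both values of $b$ completes the proof.
\end{proof}

\end{document}
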